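\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Exact boundary of the negative-sign-free region for SO($N$) bilinear-biquadratic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okunishi and Harada removed the negative sign of the SO($N$) bilinear-biquadratic (BLBQ) chain for $\alpha\le1$ by a nonlocal transformation, where $\alpha=1$ is the SU($N$) point.
We prove that this range is optimal among all unitary transformations.
For $N\ge3$ and chain length $L\ge7N+2$, an orthonormal basis in which every bond term has nonpositive off-diagonal elements exists if and only if $\alpha\le1$.
No locality or symmetry is assumed for the basis, and auxiliary spins may be added.
For $S=1$, the excluded range is the whole critical phase beyond the SU(3) point.
We also show that there, for $L\ge90$, the average sign of the world-line expansion in the bond terms decays exponentially in the inverse temperature, uniformly over all orthonormal bases.
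\end{abstract}

\maketitle

\section{Introduction}

The negative-sign problem of quantum Monte Carlo (QMC) simulations depends on the basis in which the world lines are drawn.
A general solution is NP hard,\cite{Troyer} and so is the search for a good local basis.\cite{Marvian,Klassen}
For a given model, it is therefore rarely known whether the negative sign is unavoidable or whether the right basis has yet to be found.

This question is especially delicate in one dimension, where nonlocal transformations are effective.
They remove the sign for a class of $S=1$ chains,\cite{Kennedy} the zigzag ladder,\cite{Nakamura} and the SU($N$) chain.\cite{Frischmuth,Mila}
Okunishi and Harada\cite{OH} treated the SO($N$) bilinear-biquadratic (BLBQ) chain\cite{Tu} by a generalized Jordan-Wigner transformation, and obtained a sign-free model for biquadratic coupling $\alpha\le1$.
For $N=3$, a numerical optimization of local bases has also removed the sign for $\alpha<1$.\cite{Murota}
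To our knowledge, neither a cure nor a general obstruction has been found for $\alpha>1$, which for $S=1$ is the extended critical phase.\cite{Fath,Itoi}

The known no-go results do not decide this case.
The intrinsic sign problems of two-dimensional topological phases\cite{Hastings,Smith} concern local transformations, and the symmetry-protected sign problem\cite{Ellison} concerns symmetric circuits of finite depth.
Bringewatt and Brady\cite{BB} allowed arbitrary unitary transformations, and showed that a generic set of Hamiltonians cannot be cured simultaneously.
Their no-go criteria, however, test whether the matrices can be made real, and the BLBQ bond terms are real from the start.

In this paper, we prove that the bond terms of a long BLBQ chain with $\alpha>1$ cannot be cured by any unitary transformation.
Together with Ref.~[\onlinecite{OH}], this determines the sign-free region exactly.
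In Sec.~II, we give the proof for the $S=1$ chain.
We use nonnegative groundstate projectors, as in Refs.~[\onlinecite{Hastings}] and [\onlinecite{BT}], and the planar calculus of SU(3) invariants.\cite{Kuperberg}
The new point is that the nonnegativity of these invariants constrains an unknown basis strongly enough to give a contradiction.
In Sec.~III, we extend the result to all $N\ge3$ and to individual symmetry sectors.
In Sec.~IV, we derive a basis-independent bound on the average sign.
In Sec.~V, we summarize the results and state their limits.

\section{$S=1$ bilinear-biquadratic chain}

\subsection{Hamiltonian}

We consider the open chain ${\cal H}=\sum_{i=1}^{L-1}h_i$ with
\begin{equation}
h_i=\bm S_i\cdot\bm S_{i+1}+\alpha[(\bm S_i\cdot\bm S_{i+1})^2-1].
\end{equation}
In the defining representation of SO(3), the site space $V$ is spanned by the color states $|a\rangle$, $a=1,\dots,N$, with $N=3$.
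We keep the letter $N$ so that the formulas carry over to Sec.~III.
On two sites we define
\begin{equation}
P=\sum_{a,b}|ab\rangle\langle ba|,\quad K=\sum_{a,b}|aa\rangle\langle bb|,\quad A=1-P .
\end{equation}
They satisfy $A^2=2A$, $K^2=NK$ and $AK=0$.
Since $\bm S_i\cdot\bm S_{i+1}=P-K$, the bond term is
\begin{equation}
h=1-A+(\alpha-1)K .
\label{h}
\end{equation}

We call an orthonormal basis of the whole chain \emph{sign-free} if all off-diagonal elements of every $h_i$ are real and nonpositive.
Equivalently, $\sum_iJ_ih_i$ has this property for all $J_i>0$.
The basis vectors may be arbitrarily entangled.
The reference to the individual $h_i$ is essential, since ${\cal H}$ itself is trivially cured by its eigenbasis.
Our main result is the following.

\medskip
\emph{For $N\ge3$ and $L\ge7N+2$, the chain with the bond term (\ref{h}) has a sign-free basis if and only if $\alpha\le1$.}
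\medskip

The ``if'' part is the result of Ref.~[\onlinecite{OH}].
Multiply each color configuration by $-1$ to the number of pairs $i<j$ with $a_i<a_j$.
The exchange $ab\to ba$ then has the matrix element $-1$, and the process $aa\to bb$ has the matrix element $\alpha-1$.
For $\alpha>1$ the cycle $11\to22\to33\to11$ carries a negative weight in this basis, and we have to show that no other basis does better.

In the rest of this section we assume that $\alpha>1$ and that a sign-free basis exists, and we derive a contradiction.
The notation $X\ge0$ always means that every \emph{matrix element} of $X$ is nonnegative.
We use two elementary facts.
\begin{itemize}
\item[(i)] By the Perron-Frobenius theorem, a nonnegative orthogonal projector is a direct sum of a zero matrix and of blocks $vv^T$, where $v$ is a unit vector with strictly positive components.
\item[(ii)] A nonnegative matrix with mutually orthogonal columns has at most one nonzero element in each row. In particular, a nonnegative orthogonal matrix is a permutation matrix.
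\end{itemize}

\subsection{effective chain of oriented strands}

The eigenvalues of $h$ are $-1$ on the antisymmetric states, $1$ on the traceless symmetric states, and $1+N(\alpha-1)$ on the singlet.
They are distinct, so that $A$ and $K$ are real polynomials in $h$.
Moreover,
\begin{equation}
A_i/2=\lim_{\tau\to\infty}e^{-\tau(h_i+1)}\ge0 .
\end{equation}
The antisymmetrizer of a segment of at most $N$ consecutive sites is the limit of the powers of $\prod_i(A_i/2)$, with $i$ running over its bonds.
It is therefore nonnegative as well.

We divide the first $M=7N+2$ sites into consecutive segments of lengths $1$, $N-1$ and $N$, which we label $+$, $-$ and $0$.
We identify the antisymmetric states of a $-$ segment with $V$ through $|a\rangle\mapsto|\bar a\rangle=\sum_{b,c}\epsilon_{abc}|bc\rangle/\sqrt2$.
A $0$ segment has a single antisymmetric state,
\begin{equation}
\frac1{\sqrt N}\sum_a|a\rangle|\bar a\rangle=\pm\frac1{\sqrt N}\sum_a|\bar a\rangle|a\rangle .
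\label{trimer}
\end{equation}
Omitting the zeros, we obtain a \emph{word} $w$ of signs, whose letters we call \emph{strands}.
We use the words with $d$ minus signs and $d+2$ plus signs, where $0\le d\le7$.
Such a word leaves room for exactly $7-d$ zeros, and we call $d$ its \emph{depth}.

A division $D$ with word $w$ thus defines a real isometry $\iota_D:V^{\otimes|w|}\to V^{\otimes M}$.
The projector $E_D=\iota_D\iota_D^T$ is a product of antisymmetrizers, so that $E_D\ge0$.
By (i), its range in the whole chain has an orthonormal basis consisting of the block vectors $v$.
If $X\ge0$, then $E_{D'}XE_D$ has a nonnegative matrix in these bases.
Any O($N$)-invariant tensor $X:V^{\otimes|w|}\to V^{\otimes|w'|}$ acts between the ranges as $\iota_{D'}X\iota_D^T$.
This action respects products and transposes, and we denote it by $X$ again.

A \emph{cup} $U$ is the tensor which inserts $\sum_a|aa\rangle$ as two adjacent strands of opposite signs.
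If $D'$ is obtained by splitting a $0$ into $+-$ or $-+$, then $E_{D'}E_D$ represents $\pm U/\sqrt N$ by Eq.~(\ref{trimer}).
A $0$ is exchanged with a neighboring strand by splitting it and merging the other adjacent pair.
This nonnegative operator represents $\pm1/N$ times the identity tensor.
By (ii), the identity tensor therefore only permutes the basis vectors, up to one overall sign.
Hence all divisions with the word $w$ define the same space $F(w)$ with the same basis, up to an overall sign.
Since a spare $0$ can be moved anywhere, every cup satisfies $U\ge0$ or $-U\ge0$.

We now fix the overall signs.
For each $w$, choose a product of cups $C_w:F(++)\to F(w)$, and take the sign of the basis such that $C_w\ge0$.
For any cup $U:F(w)\to F(w')$, the operator $C_{w'}^TUC_w$ is an oriented planar diagram from $++$ to $++$.
It consists of two through lines and closed loops, and so it is a positive multiple of the identity.
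It follows that \emph{every cup is nonnegative}.

Finally, two adjacent $+$ strands can be placed on adjacent sites.
On such a \emph{bond}, in any word, $h$ has nonpositive off-diagonal elements and $A\ge0$.
Equation (\ref{h}) then gives
\begin{equation}
K_{ts}\le0\quad\text{whenever } s\ne t \text{ and } A_{ts}=0 .
\label{sign}
\end{equation}
This is where the sign of $\alpha-1$ enters decisively.

\subsection{properties of the cups}

From now on, a \emph{state} means a basis vector of some $F(w)$.
Let $U_j$ be the cup which creates the strands $j$ and $j+1$.
Strands keep their labels when other strands are removed.
Since $U_j^TU_j=N$, the row of $U_j$ labeled by a state $x$ has at most one nonzero element.
If it has one, we write $x\in Z_j$, and we denote the element by $\omega_j(x)$ and its column by $c_jx$.
We call $x$ a \emph{lift} of $c_jx$.
As a guide, in a color basis $x\in Z_j$ would mean that the two strands have the same color.
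The following properties hold in our unknown basis.

\begin{itemize}
\item[(a)] Let the pairs $j$ and $k$ be disjoint. For $x\in Z_j$, we have $x\in Z_k$ if and only if $c_jx\in Z_k$. In this case $c_jc_kx=c_kc_jx$ and
\begin{equation}
\omega_j(x)\,\omega_k(c_jx)=\omega_k(x)\,\omega_j(c_kx).
\label{comm}
\end{equation}
Conversely, if $c_ky=c_jy'$, there is a state $x$ with $c_jx=y$ and $c_kx=y'$.

\item[(b)] If $x\in Z_j\cap Z_{j+1}$, then $c_jx=c_{j+1}x$. If the longer word has depth at most 6, every state has \emph{exactly one} lift $x$ in $Z_j\cap Z_{j+1}$, and $\omega_j(x)\omega_{j+1}(x)=1$.

\item[(c)] If the pair $j$ is disjoint from a bond, then $A$ and $K$ on that bond commute with $U_j$, and they have no matrix element between $Z_j$ and its complement.
\end{itemize}

Property (a) is read off from the matrix elements of $U_jU_k=U_kU_j$ and $U_j^TU_k=U_kU_j^T$, in which no cancellation is possible.

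The identity $U_j^TU_{j+1}=1$ gives all of (b) except the uniqueness.
Suppose that $x$ and $x'$ are two such lifts of the same state.
Consider five alternating strands $1,\dots,5$, and regard $x'$ as a state on the strands $1,2,3$ and $x$ as a state on $3,4,5$.
Then $c_4x=c_1x'$, and by (a) there is a state $y$ with $c_1y=x$ and $c_4y=x'$.
Since $x\in Z_3$ and $x'\in Z_2$, property (a) shows that $y$ lies in all of $Z_1,\dots,Z_4$.
Therefore $x=c_1y=c_2y=c_3y=c_4y=x'$.

For (c), choose a constant $C$ with $C-h\ge0$.
The rows of $(C-h)U_j=U_j(C-h)$ outside $Z_j$ vanish, so that $h$ does not connect $Z_j$ with its complement.
The same then holds for every polynomial in $h$.

\subsection{rotation of the bond operators}

Fix a bond in a word $w$ of depth at most 4.
We insert one cup on each side of the bond, and label the strands as
\begin{equation}
\begin{array}{cccccc}
+&-&+&+&-&+\\
1&2&3&4&5&6
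\end{array}
\end{equation}
with the bond on the strands 3 and 4.
We call $x$ a \emph{left state} if $x\in Z_1\cap Z_2\cap Z_5$, and a \emph{right state} if $x\in Z_1\cap Z_4\cap Z_5$.
In either case we say that $x$ lies \emph{over} the state $s=c_1c_5x$ of $F(w)$.
By (a) and (b), exactly one state over $s$ is both left and right.

The weight $\omega_2(x)$ of a left state depends only on $s$.
Indeed, $x_0=c_5x$ is the unique lift of $s$ in $Z_1\cap Z_2$.
Multiplying Eq.~(\ref{comm}) for $(j,k)=(1,5)$ and $(2,5)$ and using (b), we obtain $\omega_5(x)=\omega_5(c_2x)$, and hence $\omega_2(x)=\omega_2(x_0)$.
We write $\omega_2(x)=\ell_s$.
By the mirror argument, $\omega_4(y)=r_s$ for all right states $y$ over $s$.

For a linear combination $X$ of $1$, $P$ and $K$ on the bond, we define its \emph{rotation} by
\begin{equation}
\hat X=U_4^TXU_2,\qquad X=U_1^T\hat XU_5 .
\label{rot}
\end{equation}
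The second equation follows from the first by $U_j^TU_{j+1}=1$.
The operator $\hat X$ takes the strands $4,5$ to the strands $2,3$, and does not involve the others.
As an operation on tensors, the rotation fixes $P$ and exchanges $1$ with $K$.

Let us expand the two equations in (\ref{rot}) in matrix elements.
If $x$ is a left state over $s$ and $y$ is a right state over $t$, then
\begin{equation}
\hat X_{c_4y,\,c_2x}=\ell_s\,r_t\,X_{yx}.
\label{single}
\end{equation}
To see this, note that the left-hand side is a sum of $\omega_4(y')X_{y'x'}\omega_2(x')$ over the states with $c_2x'=c_2x$ and $c_4y'=c_4y$.
By (a), $x'\in Z_5$ and $y'\in Z_1$.
By (c), a nonzero term also has $x'\in Z_1$ and $y'\in Z_5$.
Then $x'=x$ and $y'=y$ by (b).
The same use of (a) and (c) in $X=U_1^TU_4^TXU_2U_5$ gives
\begin{equation}
X_{ts}=\sum_{x,y}\gamma_{yx}X_{yx},\qquad\gamma_{yx}>0 ,
\label{expand}
\end{equation}
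where $x$ runs over the left states over $s$, $y$ runs over the right states over $t$, and $\gamma_{yx}$ does not depend on $X$.

We apply Eq.~(\ref{single}) to $K$ and $A$.
Since $\hat K$ is the identity tensor, its matrix is orthogonal, and
\begin{equation}
\ell_s\,r_t\,|K_{yx}|\le1 .
\label{Kbound}
\end{equation}
The matrix $\hat A$ is nonnegative and represents the tensor $K-P$.
It therefore satisfies
\begin{gather}
\hat AU_4=(N-1)U_2,\qquad \hat A^TU_2=(N-1)U_4,\label{bigon}\\
\hat A^T\hat A=1+(N-2)U_4U_4^T,\label{square}
\end{gather}
and the analogous relation for $\hat A\hat A^T$.
For $N=3$ these are the bigon and square relations of Ref.~[\onlinecite{Kuperberg}].
By Eq.~(\ref{bigon}), $\hat A$ connects a state $u\in Z_4$ only to states $u'\in Z_2$ with $c_2u'=c_4u$, and vice versa.
Between the complements of $Z_4$ and $Z_2$, the matrix $\hat A$ is orthogonal by Eq.~(\ref{square}), and so it is a \emph{permutation matrix}.
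This rigidity yields the key property.

\begin{itemize}
\item[(d)] Let $x$ be a left state over $s$ and $y$ a right state over $t$, with $A_{yx}>0$. If $x\in Z_4$ or $y\in Z_2$, then $x=y$. If $x\ne y$, then $\ell_sr_tA_{yx}=1$.
\end{itemize}

Indeed, put $u=c_2x$ and $u'=c_4y$, so that $\hat A_{u'u}>0$.
By (a), $u\in Z_4$ is equivalent to $x\in Z_4$, and $u'\in Z_2$ to $y\in Z_2$.
If one of these holds, then both hold and $c_4c_2x=c_2c_4y$.
The states $x$ and $y$ are then both left and right over the same state, and hence they coincide.
If neither holds, then $\hat A_{u'u}=1$, and Eq.~(\ref{single}) gives the second claim.

\subsection{location of the two-site singlet}

We now restrict $w$ to depth at most 3, and show that $K$ vanishes on every block of $A$.
Here, a block of $A$ is a block of the projector $A/2$ in the sense of (i), on which $A_{ts}=2v_tv_s$.

First, $A$ does not connect two different left states.
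Suppose that $A_{p'p}>0$ for left states $p$ and $p'$.
Insert a further cup immediately to the right of the bond, and let $y$ be the lift of $p'$ which is a right state with respect to the new cup.
Since $A$ commutes with this cup, $p$ has a lift $x$ with $A_{yx}>0$.
By (a), $x$ is a left state and $y\in Z_2$.
Property (d), applied one depth higher, gives $x=y$, and hence $p=p'$.

Let $x$ be a left state over $s$, and let $x_0=c_5x$.
All lifts of $x_0$ by $U_5$ are left states.
The $(x,x_0)$ element of $AU_5=U_5A$ therefore reduces to $A_{xx}=A_{x_0x_0}$, which depends only on $s$.
The mirror statement holds for right states, and the two values agree because one state over $s$ is both left and right.
We denote the common value by $a_s$, and define
\begin{equation}
\eta_s=\ell_s\,r_s\,a_s .
\end{equation}

Since $A$ has rank one on each of its blocks, $A_{yx}^2=A_{xx}A_{yy}$ whenever $A_{yx}>0$.
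Thus (d) implies
\begin{equation}
\ell_s^2\,r_t^2\,a_sa_t=1
\label{rhombus}
\end{equation}
whenever a left state over $s$ is connected by $A$ to a different right state over $t$.
If $s\ne t$ belong to the same block, Eq.~(\ref{expand}) provides such a pair both for $(s,t)$ and for $(t,s)$.
Multiplying the two equations, we find
\begin{equation}
\eta_s\eta_t=1\qquad(s\ne t\text{ in the same block}).
\label{eta}
\end{equation}

Next, let $s$ belong to a block with at least two states, so that $\eta_s>0$.
We claim that
\begin{equation}
K_{ss}\le A_{ss}/\eta_s .
\label{diag}
\end{equation}
By Eq.~(\ref{expand}), it suffices to show $K_{yx}\le A_{yx}/\eta_s$ for every left state $x$ and right state $y$ over $s$.
There are three cases.
\begin{itemize}
\item If $x=y$, Eq.~(\ref{Kbound}) gives $K_{xx}\le1/(\ell_sr_s)=A_{xx}/\eta_s$.
\item If $x\ne y$ and $A_{yx}=0$, then $K_{yx}\le0$ by Eq.~(\ref{sign}).
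\item If $x\ne y$ and $A_{yx}>0$, then $\eta_s=1$ by Eq.~(\ref{rhombus}) with $t=s$. Equation (\ref{Kbound}) and (d) give $K_{yx}\le1/(\ell_sr_s)=A_{yx}$.
\end{itemize}

Now consider a block $b$ of $A$ with the positive vector $v$.
For $t\notin b$, the relation $Kv=0$ reads $\sum_{s\in b}K_{ts}v_s=0$.
Each term is nonpositive by Eq.~(\ref{sign}), and so each term vanishes.
Hence the span of $b$ is invariant under $K$, and on it $K$ is $N$ times a projector which annihilates $v$.
We distinguish the sizes of $b$.
\begin{itemize}
\item If $b$ has one state, then $K=0$ on $b$.
\item If $b=\{s,t\}$ and $K\ne0$ on $b$, then $K=N(1-vv^T)$ there, and $K_{ss}K_{tt}=N^2v_s^2v_t^2$. Equations (\ref{eta}) and (\ref{diag}) give $K_{ss}K_{tt}\le4v_s^2v_t^2$, which is impossible for $N\ge3$.
\item If $b$ has three or more states, Eq.~(\ref{eta}) forces $\eta_s=1$ throughout $b$. By Eq.~(\ref{diag}), the trace of $K$ over $b$ is at most 2. Since it is an integer multiple of $N$, it is zero.
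\end{itemize}
Thus $K$ vanishes on all blocks of $A$.
By Eq.~(\ref{sign}), all off-diagonal elements of $K$ are then nonpositive, while its diagonal elements are at most $N$.
We conclude that, on every bond of every word of depth at most 3,
\begin{equation}
N-K\ge0,\qquad K_{ss}=0\ \text{ if }A_{ss}>0 .
\label{Kstoq}
\end{equation}

\subsection{nonexistence of a sign-free basis}

It remains to show that Eq.~(\ref{Kstoq}) is untenable.
A rotation involves only cups and thus preserves nonnegativity, at the cost of one unit of depth.
Rotating $N-K$ and multiplying by $\hat A^T$, we obtain
\begin{equation}
(K-P)(NK-1)=(N^2-N-1)K+P\ge0
\end{equation}
on any two adjacent strands $+-$ in a word of depth at most 2.
We rotate this operator in the same way, by inserting a cup on its left and contracting with a transposed cup on its right.
The result is
\begin{equation}
(N^2-N-1)+P\ge0
\end{equation}
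on the two middle strands of the word $+-++$.
Hence the off-diagonal elements of $P$ on these strands are nonnegative.
Its diagonal elements are at least $-1$ because $P^2=1$, so that $1+P\ge0$.

The nonnegative product $(1+P)\hat A$ represents the tensor $2K-P-1$, which is the rotation of $2-P-K$.
Undoing the rotation by Eq.~(\ref{rot}), we arrive at
\begin{equation}
1+A-K\ge0\qquad\text{on }F(++).
\end{equation}
Together with the second part of Eq.~(\ref{Kstoq}), this gives $K_{ss}\le1$ for every state $s$ of $F(++)$.

On the other hand, $K\ne0$ on $F(++)$, and $1-K/N$ is a nonnegative projector by Eq.~(\ref{Kstoq}).
By (i), either some state $s$ lies outside all of its blocks, in which case $K_{ss}=N$, or some block has at least two states.
In the latter case the block contains a state with $v_s^2\le1/2$, for which $K_{ss}=N(1-v_s^2)\ge N/2$.
Both values exceed 1 for $N\ge3$.
This contradiction proves that the $S=1$ chain with $\alpha>1$ and $L\ge23$ has no sign-free basis.

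\section{generalization to SO($N$) chains}

Let $L^{ab}=-i(|a\rangle\langle b|-|b\rangle\langle a|)$ be the generators of SO($N$) in the defining representation.
In the parametrization of Ref.~[\onlinecite{OH}], the bond term is
\begin{equation}
h_i=B_i+\frac{\alpha}{N-2}(B_i^2-1),\qquad B_i=\sum_{a<b}L_i^{ab}L_{i+1}^{ab}.
\end{equation}
Since $B=P-K$ and $B^2=1+(N-2)K$, this is again Eq.~(\ref{h}).

The value $N=3$ was used in Sec.~II only to write down the antisymmetric states of a $-$ segment.
For general $N$ we take
\begin{equation}
|\bar a\rangle=\frac{1}{\sqrt{(N-1)!}}\sum_{b_2,\dots,b_N}\epsilon_{ab_2\cdots b_N}|b_2\cdots b_N\rangle .
\end{equation}
These states are orthonormal, and Eq.~(\ref{trimer}) holds with the sign $(-1)^{N-1}$.
Every later step was written for general $N$ and needs only $N\ge3$.
This completes the proof of the main result.
The condition $N\ge3$ is necessary, because for $N=2$ the sign of $11\leftrightarrow22$ is reversed by attaching a phase $i$ to the second color.

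The proof gives more than a statement about the full Hilbert space.
Let us add any finite-dimensional auxiliary system on which the $h_i$ act trivially, and let $W$ be a subspace invariant under all $h_i$.
Every division has seven segments of the types $-$ and $0$, so that each operator $\iota_{D'}X\iota_D^T$ commutes with O($N$).
By Brauer's theorem,\cite{Brauer} the commutant of O($N$) on $V^{\otimes L}$ is generated by the $P_i$ and $K_i$, and hence for $\alpha>1$ by the $h_i$.
All operators in Sec.~II thus preserve $W$, and the argument can be carried out inside $W$.
The only requirement is that $K\ne0$ on $F(++)$.

Let $R$ be the projector onto the state of the first $7N+2$ sites which consists of seven antisymmetric $N$-site singlets followed by one two-site singlet.
We have shown the following.

\medskip
\emph{For $\alpha>1$, an invariant subspace $W$ has no sign-free basis unless $RW=0$.}
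\medskip

The irreducible representations of the algebra of the $h_i$ are labeled by the O($N$) representations $\rho$ contained in $V^{\otimes L}$.
The projector $R$ is nonzero in the sector $\rho$ exactly when $\rho\otimes\det$ occurs on the remaining $L-7N-2$ sites.
For a fixed $\rho$, this is the case for all sufficiently large $L$ of the allowed parity.
For $N=3$ and $L\ge25$, the condition is that the total spin satisfies
\begin{equation}
S_{\rm tot}\le L-23 .
\label{spin}
\end{equation}
Hence neither auxiliary spins nor the restriction to such a symmetry sector removes the sign.

Finally, only the bonds among the first $7N+2$ sites were used.
The nonexistence for $\alpha>1$ therefore also holds on rings, ladders and higher-dimensional lattices, as long as they contain a path of $7N+2$ sites.

\section{quantum Monte Carlo simulation}

\subsection{world-line weights}

Given an orthonormal basis, the continuous-time expansion of ${\rm Tr}\,e^{-\beta{\cal H}}$ in the bond terms is a sum over closed sequences of states and bonds.
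The weight of a sequence is a positive factor times
\begin{equation}
\prod_k\langle s_{k+1}|(-h_{i_k})|s_k\rangle,\qquad s_{k+1}\ne s_k .
\label{weight}
\end{equation}
These weights can all be nonnegative even when some off-diagonal elements are positive, but this gives no additional freedom.\cite{Hen}
To see this, regard each nonzero off-diagonal element of each $-h_i$ as an edge of a graph.
Choose the phases of the basis vectors so that the elements along a spanning forest are positive.
If all the products (\ref{weight}) are nonnegative, the remaining elements are then positive too, and the basis is sign-free.
Thus, for $\alpha>1$ and $L\ge7N+2$, every orthonormal basis has configurations of negative or complex weight.

\subsection{average sign}

We finally show that these configurations matter at low temperatures.
Let ${\cal H}^{\rm abs}$ be obtained by replacing each off-diagonal element of each $h_i$ by minus its absolute value.
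Let $E_0$ and $E_0^{\rm abs}$ be the groundstate energies of ${\cal H}$ and ${\cal H}^{\rm abs}$.
The average sign is
\begin{equation}
\langle{\rm sign}\rangle=\frac{{\rm Tr}\,e^{-\beta{\cal H}}}{{\rm Tr}\,e^{-\beta{\cal H}^{\rm abs}}}\le N^Le^{-\beta(E_0-E_0^{\rm abs})}.
\end{equation}

\emph{For the $S=1$ chain with $\alpha>1$ and $L\ge90$, there is a constant $\delta=\delta(L,\alpha)>0$ such that}
\begin{equation}
\langle{\rm sign}\rangle\le3^Le^{-\beta\delta}
\label{decay}
\end{equation}
\emph{for all $\beta>0$ and all orthonormal bases.}
\medskip

We first check that every groundstate satisfies Eq.~(\ref{spin}).
Let $n_i$ be the projector onto $S_i^z\ne1$.
The bond term has the eigenvalue 1 when both spins have $S^z=1$, and it has no eigenvalue below $-1$.
Hence $h_i-1+2(n_i+n_{i+1})$ is positive semidefinite.
The highest-weight state of a multiplet with $S_{\rm tot}\ge L-22$ has $\sum_in_i\le22$, so that its energy is at least $L-1-88>0$.
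The color state $|1212\cdots\rangle$ has zero energy expectation value, and therefore such a multiplet cannot be a groundstate.

Now let $\psi$ be a normalized groundstate of ${\cal H}$, and let $\phi$ be the vector with the components $\phi_s=|\psi_s|$.
Comparing the terms one by one, we have
\begin{equation}
E_0^{\rm abs}\le\langle\phi|{\cal H}^{\rm abs}|\phi\rangle\le\langle\psi|{\cal H}|\psi\rangle=E_0 .
\end{equation}
Suppose that $E_0^{\rm abs}=E_0$.
Then $\phi$ is a groundstate of ${\cal H}^{\rm abs}$.
Its eigenvalue equation at a component with $\phi_t=0$ shows that no $h_i$ connects $t$ to the support of $\psi$.
The support therefore spans an invariant subspace $W$.
Equality in the second inequality requires $\psi_t^*(h_i)_{ts}\psi_s\le0$ for all $i$ and $s\ne t$.
Multiplying each basis vector in the support by the phase of $\psi_s$, we obtain a sign-free basis of $W$.
But $W$ contains $\psi$, and hence an irreducible component satisfying Eq.~(\ref{spin}), in contradiction with Sec.~III.

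Thus $E_0-E_0^{\rm abs}>0$ in every orthonormal basis.
This difference is a continuous function on the compact group U($3^L$), and its minimum $\delta$ is positive.
This proves Eq.~(\ref{decay}).
For general $N$, the same argument gives an exponential decay whenever a groundstate lies in a sector with $R\ne0$.

\section{summary and discussions}

We have proved that a long SO($N$) BLBQ chain with $N\ge3$ has a sign-free orthonormal basis exactly for $\alpha\le1$.
The generalized Jordan-Wigner transformation of Okunishi and Harada thus reaches the largest range that any unitary transformation can reach for these bond terms.
For the $S=1$ chain with $\alpha>1$, the average sign vanishes exponentially at low temperatures in every basis.

In Ref.~[\onlinecite{OH}], the negative sign for $\alpha\le1$ was related to the symmetry-protected topological entanglement, which a nonlocal transformation can undo.
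The sign for $\alpha>1$ is of a different kind.
It appears for an arbitrarily small $\alpha-1$ at the fixed length $7N+2$, and it comes from the algebra of the bond operators.
Nonnegative antisymmetrizers make the rotated exchange operator a permutation away from the cups.
This expels the two-site singlet from the blocks of $A$, and the remaining states cannot accommodate it for $N\ge3$.

We should also state what has not been proved.
The result concerns orthonormal bases and the decomposition of ${\cal H}$ into its bond terms.
It does not exclude nonorthogonal or overcomplete bases, a partial resummation of the world lines, or a different grouping of the interactions, which can change the notion of a sign-free Hamiltonian.\cite{Ioannou}
The length $7N+2$ has not been optimized, and the compactness argument gives no information on how $\delta$ depends on $L$.
Whether $\delta$ can be taken proportional to $L$, and whether a nonorthogonal basis can cure the critical phase, remain open questions.

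\begin{thebibliography}{99}

\bibitem{Troyer} M. Troyer and U.-J. Wiese, Phys. Rev. Lett. {\bf 94}, 170201 (2005).

\bibitem{Marvian} M. Marvian, D. A. Lidar, and I. Hen, Nat. Commun. {\bf 10}, 1571 (2019).

\bibitem{Klassen} J. Klassen, M. Marvian, S. Piddock, M. Ioannou, I. Hen, and B. M. Terhal, SIAM J. Comput. {\bf 49}, 1332 (2020).

\bibitem{Kennedy} T. Kennedy, J. Phys.: Condens. Matter {\bf 6}, 8015 (1994).

\bibitem{Nakamura} T. Nakamura, Phys. Rev. B {\bf 57}, R3197 (1998).

\bibitem{Frischmuth} B. Frischmuth, F. Mila, and M. Troyer, Phys. Rev. Lett. {\bf 82}, 835 (1999).

\bibitem{Mila} L. Messio and F. Mila, Phys. Rev. Lett. {\bf 109}, 205306 (2012).

\bibitem{OH} K. Okunishi and K. Harada, Phys. Rev. B {\bf 89}, 134422 (2014); arXiv:1312.2643.

\bibitem{Tu} H.-H. Tu, G.-M. Zhang, and T. Xiang, Phys. Rev. B {\bf 78}, 094404 (2008).

\bibitem{Murota} K. Murota and S. Todo, arXiv:2501.18069.

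\bibitem{Fath} G. F{\'a}th and J. S{\'o}lyom, Phys. Rev. B {\bf 44}, 11836 (1991).

\bibitem{Itoi} C. Itoi and M.-H. Kato, Phys. Rev. B {\bf 55}, 8295 (1997).

\bibitem{Hastings} M. B. Hastings, J. Math. Phys. {\bf 57}, 015210 (2016).

\bibitem{Smith} A. Smith, O. Golan, and Z. Ringel, Phys. Rev. Research {\bf 2}, 033515 (2020).

\bibitem{Ellison} T. D. Ellison, K. Kato, Z.-W. Liu, and T. H. Hsieh, Quantum {\bf 5}, 612 (2021).

\bibitem{BB} J. Bringewatt and L. T. Brady, Phys. Rev. A {\bf 105}, 062601 (2022); arXiv:2202.08863.

\bibitem{BT} S. Bravyi and B. Terhal, SIAM J. Comput. {\bf 39}, 1462 (2009).

\bibitem{Kuperberg} G. Kuperberg, Commun. Math. Phys. {\bf 180}, 109 (1996).

\bibitem{Brauer} R. Brauer, Ann. Math. {\bf 38}, 857 (1937).

\bibitem{Hen} I. Hen, Phys. Rev. Research {\bf 3}, 023080 (2021).

\bibitem{Ioannou} M. Ioannou, S. Piddock, M. Marvian, J. Klassen, and B. M. Terhal, arXiv:2007.11964.

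\end{thebibliography}
\end{document}
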